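\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\title{The edge-connectivity threshold for circular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte's $3$-flow and $5$-flow conjectures and Jaeger's circular flow conjecture are instances of one question: how much edge-connectivity forces a circular $r$-flow? Recent theorems of Jafari and Naserasr show that edge-connectivity $2\lceil \frac{r}{r-2}-\frac12\rceil$ is enough. We prove that this is the exact answer for almost all $r$ close to $2$. More precisely, for odd $d$, the supremum of the circular flow numbers of $d$-edge-connected graphs is $2+4/(d-2+g(d))$, where $0\le g(d)=O(d^{-1/3})$. Tutte's conjectures assert that $g(5)=1$ and $g(3)=1/3$. We do not settle them, but our result shows that neither has an analogue for large $d$, and that Jaeger's conjecture cannot be repaired by changing its constant. We also give a $6$-edge-connected graph with no circular $8/3$-flow.
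\end{abstract}

\tableofcontents

\section{Introduction}
We review earlier work in Subsection~\ref{subsec:background}, state our results in Subsection~\ref{subsec:results}, and describe the layout of the proofs in Subsection~\ref{subsec:outline}.

\subsection{Background and context}\label{subsec:background}
All graphs are finite and have no loops, and parallel edges are permitted. For a real number $r>2$, a \emph{circular $r$-flow} in a graph $G$ consists of an orientation of $G$ and values in $[1,r-1]$ on its edges such that inflow equals outflow at every vertex. The \emph{circular flow number} $\phi(G)$ is the infimum of the numbers $r$ for which such a flow exists. For an integer $r$, having a circular $r$-flow is equivalent to having a nowhere-zero $r$-flow.

Tutte conjectured that $4$-edge-connected graphs have nowhere-zero $3$-flows, and that bridgeless graphs have nowhere-zero $5$-flows. Jaeger proposed a statement implying both.

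\begin{conjecture}[Jaeger~\cite{jaeger84}]\label{conj:jaeger}
For every positive integer $p$, every $4p$-edge-connected graph has a circular $(2+1/p)$-flow.
\end{conjecture}

All three conjectures concern the same function. Let $\kappa(r)$ be the least integer $k$ such that every $k$-edge-connected graph has a circular $r$-flow. Thomassen~\cite{thomassen} proved that $\kappa(r)$ is finite for every $r>2$, and Lov\'asz, Thomassen, Wu and Zhang~\cite{ltwz} proved that $\kappa(2+1/p)\le 6p$.

One way to improve such bounds is to show that minimal graphs without a flow are sparse. For $3$-flows, this programme was proposed by Li et al.~\cite{lmsww}. \'Arnad\'ottir et al.~\cite{adlms} advanced it by studying when a flow prescribed around one vertex fails to extend. The decisive step was taken by Jafari~\cite{jafari}, who proved that $\phi(G)\le 2+2/(\tau-1)$ whenever $G$ has a fractional packing of spanning trees of total weight $\tau>1$. This gives the following bound for $d$-edge-connected graphs, and Naserasr~\cite{naserasr} extended it to the form below.

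\begin{theorem}[Jafari~\cite{jafari}; Naserasr~{\cite[Theorem~1]{naserasr}}]\label{thm:upper}
Let $d\ge3$ be odd. If every edge cut of odd size in $G$ has at least $d$ edges, then $\phi(G)<2+\frac{4}{d-2}$. In particular, this holds if $G$ is $(d-1)$-edge-connected.
\end{theorem}

How much room is left? Let $\Phi(k)$ be the supremum of $\phi(G)$ over all $k$-edge-connected graphs $G$. For odd $d\ge3$, define $g(d)$ by
\[
\Phi(d)=2+\frac{4}{d-2+g(d)}.
\]
Theorem~\ref{thm:upper} gives $g(d)\ge0$. Since $\phi(K_{d+1})=2+\frac4{d-1}$ by~\cite{steffen01}, we have $g(d)\le1$. The $5$-flow conjecture is the assertion that $g(3)=1/3$, and by a theorem of Kochol~\cite{kochol} the $3$-flow conjecture is the assertion that $g(5)=1$. Conjecture~\ref{conj:jaeger} would give $g(4p+1)=1$ for all $p$. Steffen~\cite{steffen15} conjectured for every odd $d\ge5$ that $K_{d+1}$ is extremal among the $d$-regular graphs with no odd cut of size less than $d$.

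Han, Li, Wu and Zhang~\cite{hlwz} disproved Conjecture~\ref{conj:jaeger} for $p\ge3$, and showed that $g(4p+1)<1$ for $p\ge5$. Together with Theorem~\ref{thm:upper}, this gives $\kappa(2+1/p)=4p+2$ for $p\ge5$. Their construction was adapted to Steffen's conjecture by Mattiolo and Steffen~\cite{ms} and by Li, Li and Wang~\cite{llw}. These results say that the complete graph is not extremal. They leave open whether a weaker form of Jaeger's conjecture survives, in which $g(d)$ stays above some positive constant, for instance the constant $1/3$ suggested by the $5$-flow conjecture.

\subsection{Results}\label{subsec:results}
We show that no such constant exists.

\begin{theorem}\label{thm:main}
There exists $d_0$ such that for every odd $d\ge d_0$ there are infinitely many $d$-regular $d$-edge-connected graphs with no circular $r$-flow for
\[
r=2+\frac{4}{d-2+20d^{-1/3}}.
\]
\end{theorem}

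Thus Theorem~\ref{thm:upper} has the correct constant term in its denominator. Since $\Phi(d)\le\Phi(d-1)$, we obtain the following description of $\Phi$ for both parities.

\begin{corollary}\label{cor:Phi}
For odd $d\ge3$, both $\Phi(d-1)$ and $\Phi(d)$ are equal to $2+\dfrac{4}{d-2+O(d^{-1/3})}$.
\end{corollary}

As $\kappa$ takes integer values, this asymptotic statement determines it exactly at almost every point.

\begin{corollary}\label{cor:kappa}
Let $r>2$, let $a=\frac r{r-2}$, and let $d$ be the largest odd integer smaller than $2a$. If $d\ge d_0$ and $2a-d\ge20d^{-1/3}$, then
\[
\kappa(r)=d+1=2\left\lceil \frac{r}{r-2}-\frac12\right\rceil .
\]
In particular, there is a constant $C$ such that $\kappa(2+j/p)=2\lceil 2p/j+1/2\rceil$ for all positive integers $j$ and $p$ with $p\ge Cj^4$.
\end{corollary}

The values $a\in(1,A]$ that Corollary~\ref{cor:kappa} does not cover have total measure $O(A^{2/3})$.

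Theorem~\ref{thm:main} concerns large $d$, and we do not decide either of Tutte's conjectures. However, an easier construction shows that the complete graph stops being extremal already at $d=7$, the first value after that of the $3$-flow conjecture.

\begin{theorem}\label{thm:small}
For every odd $t\ge3$ there is a $2t$-edge-connected graph with no circular $(2+2/t)$-flow. For $t=3$ there is a $7$-regular example on $50$ vertices.
\end{theorem}

For large $t$, examples with no circular $(2+2/t)$-flow and no odd cut of size less than $2t+1$ appear in~\cite{llw}; the point of Theorem~\ref{thm:small} is the small values of $t$.

Let us explain the proof of Theorem~\ref{thm:main} and what it owes to earlier work. Put $a=r/(r-2)$. By Jaeger's theory of balanced valuations~\cite{jaeger76}, a circular $r$-flow makes every vertex of odd degree a source or a sink of at least $a$ units, in a network whose edges have capacity one. An $n$-vertex graph with all degrees odd therefore has no such flow if all its bisections have fewer than $an/2$ edges. Han, Li, Wu and Zhang~\cite{hlwz} apply this to a complete graph with some triangles doubled. They raise its degrees with paths that are forced to carry flow straight through, and arrange copies of the result around an odd wheel. We use all three of these ideas.

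To bring $a$ down to $d/2+o(1)$, we need a graph of maximum degree at most $d$, with about $d(n-1)/2$ edges, in which \emph{every} bisection has at most $dn/4+o(n)$ edges. If we give each vertex $v$ an integer weight $s_v$ and join $u$ and $v$ by $s_u+s_v$ edges, then all bisections have the same size. We would like the weights to sum to $d/2$, but $d$ is odd, and rounding down leaves us short of $\Theta(n)$ edges. Spreading the missing edges over the graph, as a matching or as disjoint triangles, lets a bisection exceed the average by $\Theta(n)$. We instead put all of them in one clique on $\Theta(\sqrt n)$ vertices, where the excess is only $O(\sqrt n)$.

A second difficulty is that the forcing in~\cite{hlwz} works most simply across a cut of size $d-1$, which a $d$-edge-connected graph does not have. We overcome this by gluing two copies of our graph so that each receives the flow passing through the other. In spirit this resembles Kochol's passage from $4$- to $5$-edge-connectivity~\cite{kochol}.

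\subsection{Outline of paper}\label{subsec:outline}
Section~\ref{sec:prelim} reformulates circular flows and reduces both theorems to the construction of a two-terminal graph, which we call a link. Section~\ref{sec:main} builds the link for Theorem~\ref{thm:main} and derives Corollary~\ref{cor:kappa}. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
For a set $U$ of vertices of a graph $G$, we write $\deg_G(U)$ for the number of edges with exactly one end in $U$. For a function $h$ on vertices, we write $h(U)=\sum_{v\in U}h(v)$.

\subsection{Preliminaries on balanced assignments}

\begin{definition}
An \emph{assignment} $f$ on a graph gives each edge, for each of its two directions, a value in $[-1,1]$, and the two values of an edge are negatives of each other. We write $\partial f(v)$ for the sum of the values of the edges at $v$, all directed away from $v$. For a real number $a>1$, the assignment is \emph{$a$-balanced at $v$} if
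\[
\partial f(v)\in a(\deg(v)+2\Z).
\]
It is \emph{$a$-balanced} if this holds at every vertex.
\end{definition}

The next observation is the easy direction of Jaeger's theorem~\cite{jaeger76}, and it is the only direction we need.

\begin{observation}\label{obs:balanced}
If $G$ has a circular $r$-flow, then it has an $a$-balanced assignment for $a=r/(r-2)$.
\end{observation}
\begin{proof}
If the flow has value $x\in[1,r-1]$ on a directed edge, give that edge the value $(r-2x)/(r-2)\in[-1,1]$ in the same direction. By flow conservation, the resulting assignment satisfies $\partial f(v)=a(\deg^+(v)-\deg^-(v))$.
\end{proof}

\begin{observation}\label{obs:sets}
Let $f$ be an assignment on $G$ and let $U\subseteq V(G)$. Then $\partial f(U)$ is the total value of the edges leaving $U$, so $|\partial f(U)|\le\deg(U)$. If $f$ is $a$-balanced at all vertices of $U$, then $\partial f(U)\in a(\deg(U)+2\Z)$.
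\end{observation}
\begin{proof}
An edge with both ends in $U$ contributes $0$ to $\partial f(U)$, and contributes $2$ to the sum of the degrees of the vertices of $U$.
\end{proof}

\subsection{Preliminaries on links}

\begin{definition}
Let $q\ge3$ and $\lambda\le 2q-1$ be positive integers, and let $a>q-1$. A \emph{$(q,a,\lambda)$-link} is a graph $Z$ with two distinct \emph{terminals} $t_1$ and $t_2$ of equal degree such that the following conditions hold.
\begin{itemize}
\item[\textup{(L1)}] Every non-empty set $S\subseteq V(Z)\setminus\{t_1,t_2\}$ has $\deg(S)\ge\lambda$.
\item[\textup{(L2)}] Every set $S$ containing exactly one terminal has $\deg(S)\ge q-1$.
\item[\textup{(L3)}] If an assignment $f$ is $a$-balanced at all vertices other than the terminals, then $\partial f(t_1)=-\partial f(t_2)$ and $|\partial f(t_1)|\le q-2$.
\end{itemize}
\end{definition}

The following lemma is the odd wheel argument of~\cite{hlwz}, stated for real values.

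\begin{lemma}\label{lemma:wheel}
If a $(q,a,\lambda)$-link exists, then there are $\lambda$-edge-connected graphs with no $a$-balanced assignment and with arbitrarily many vertices of odd degree.
\end{lemma}
\begin{proof}
Let $\ell\ge\lambda$ be odd, with $\ell\ge3$. Take vertices $c_1,\dots,c_\ell$, indexed modulo $\ell$, and a vertex $w$ joined to each of them by one edge. For each $i$, add a copy $Z_i$ of the link, with $t_1$ identified with $c_i$ and $t_2$ with $c_{i+1}$. Call the resulting graph $G$. Every $c_i$ has odd degree.

Consider a non-empty set $S\subseteq V(G)\setminus\{w\}$. If it contains no $c_i$, then $\deg(S)\ge\lambda$ by (L1). If it contains every $c_i$, then $\deg(S)\ge\ell\ge\lambda$. Otherwise it separates the terminals of at least two of the links, and at least one edge joins it to $w$. Then $\deg(S)\ge2(q-1)+1\ge\lambda$ by (L2). Hence $G$ is $\lambda$-edge-connected.

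Suppose that $f$ is an $a$-balanced assignment on $G$. Each $\partial f(c_i)$ is an odd multiple of $a$. As $\ell$ is odd, there is an $i$ such that $\partial f(c_i)$ and $\partial f(c_{i+1})$ have the same sign. By (L3), the edges of $Z_i$ contribute $0$ to their sum, and the edges of $Z_{i-1}$ and of $Z_{i+1}$ contribute at most $q-2$ each in absolute value. Counting also the two edges to $w$, we get
\[
2a\le|\partial f(c_i)+\partial f(c_{i+1})|\le2(q-2)+2.
\]
This contradicts $a>q-1$.
\end{proof}

\section{Large edge-connectivity: Proving Theorem~\ref{thm:main}}\label{sec:main}
Throughout this section, $d=2q-1$ is a sufficiently large odd integer and
\[
a=\frac d2+\delta,\qquad\text{where }\delta=10d^{-1/3}.
\]
All $o(1)$ terms refer to $d\to\infty$. Our aim is to build a $(q,a,d)$-link out of two copies of the following object.

\begin{definition}
A \emph{seed} is a triple $(X,y,m)$, where $X$ is a graph, $y$ is a vertex of $X$, and $m$ assigns a non-negative integer to each vertex of $W=V(X)\setminus\{y\}$, such that the following conditions hold.
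\begin{itemize}
\item[\textup{(S1)}] Every vertex of $W$ has odd degree.
\item[\textup{(S2)}] $m(W)=\lfloor q/2\rfloor$.
\item[\textup{(S3)}] $X$ is $q$-edge-connected.
\item[\textup{(S4)}] $\deg_X(U)+2m(U)\ge d$ for every non-empty $U\subseteq W$.
\item[\textup{(S5)}] Every assignment $f$ on $X$ satisfies $\sum_{v\in W}\dist\bigl(\partial f(v),\,a(1+2\Z)\bigr)\ge6$.
\end{itemize}
\end{definition}

The number $m(v)$ counts the paths that we later route through $v$ to raise its degree. Condition (S5) says that $X$ has no balanced assignment even if a small error is allowed.

In Step 1 we choose numerical parameters, and in Step 2 we use them to construct a seed. Step 3 turns two seeds into a link, and Step 4 completes the proof.

\subsection{Step 1: Choosing the parameters}
Let $\sigma$ be whichever of $q-1$ and $q-2$ is odd, and let $e=d-2\sigma\in\{1,3\}$. The vertex weights of our seed will sum to $\sigma$.

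\begin{lemma}\label{lemma:odd}
There is an integer $s=(3+o(1))\sigma^{1/3}$ such that $\lceil\sigma/s\rceil$ is odd.
\end{lemma}
\begin{proof}
Let $s_0=\lceil3\sigma^{1/3}\rceil$ and let $\Delta(x)=\frac\sigma x-\frac\sigma{x+1}$. For $s_0\le x\le s_0+40$ we have
\[
\Delta(x)-\Delta(x+1)=\frac{2\sigma}{x(x+1)(x+2)}=\frac2{27}+o(1).
\]
So the sequence $\Delta(s_0),\dots,\Delta(s_0+40)$ decreases by more than $5/2$ in total, in steps smaller than $1/4$. It follows that two consecutive terms $\Delta(x)$ and $\Delta(x+1)$ both lie in $(1/2,1)$ modulo $2$. The points $\sigma/x$, $\sigma/(x+1)$ and $\sigma/(x+2)$ then divide the circle $\mathbb R/2\Z$ into three arcs, each of length less than $1$. One of the three points therefore lies in $(0,1)$ modulo $2$, and we let $s$ be its denominator.
\end{proof}

Fix such an $s$. Let $N=\lceil\sigma/s\rceil$, and let $k$ be the least odd positive integer with $k(k-1)\ge eN$.

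\begin{observation}\label{obs:param}
We have $2k\le s\le N$ and
\begin{equation}\label{eq:margin}
(a-\sigma)\frac{N+1}2\ge\frac{k^2}4+8.
\end{equation}
\end{observation}
\begin{proof}
We have $N=(\frac13+o(1))\sigma^{2/3}$. The minimality of $k$ gives $(k-2)(k-3)<eN$. Hence $k^2<eN+5k$ and $k\le\sqrt{3N}+3=(1+o(1))\sigma^{1/3}$, which proves that $2k\le s\le N$. Since $d=(2+o(1))\sigma$,
\[
\frac{\delta N}2=\Bigl(\frac{5}{3\cdot2^{1/3}}+o(1)\Bigr)\sigma^{1/3}\ge1.3\,\sigma^{1/3}\ge\frac{5k}4+8.
\]
Finally, $a-\sigma=e/2+\delta$, so the left-hand side of~\eqref{eq:margin} is at least
\[
\frac{eN}4+\frac{\delta N}2\ge\frac{eN+5k}4+8\ge\frac{k^2}4+8.\qedhere
\]
\end{proof}

\subsection{Step 2: Seeds exist}

\begin{lemma}\label{lemma:seed}
There exists a seed.
\end{lemma}
\begin{proof}
Let $\rho=Ns-\sigma$, so that $0\le\rho<s\le N$. Take a set $W$ of $N$ vertices and one more vertex $y$. Call $\rho$ of the vertices of $W$ \emph{light}. Put $s_v=s-1$ if $v$ is light, $s_v=s$ for the other vertices of $W$, and $s_y=0$. These weights sum to $\sigma$.

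Let $X_0$ be the graph on $W\cup\{y\}$ in which any two distinct vertices $u$ and $v$ are joined by $s_u+s_v$ edges. For $U\subseteq W$, write $\sigma_U=\sum_{v\in U}s_v$. Then
\begin{equation}\label{eq:cut}
\deg_{X_0}(U)=(N+1-|U|)\,\sigma_U+|U|\,(\sigma-\sigma_U).
\end{equation}
In particular, $\deg_{X_0}(v)=(N-1)s_v+\sigma$ for $v\in W$, and $\deg_{X_0}(y)=\sigma$.

Choose a set $K\subseteq W$ of size $k$, consisting of light vertices if $\rho\ge k$ and arbitrary otherwise. Obtain $X$ from $X_0$ by adding one edge between every two vertices of $K$, and two parallel edges between $y$ and some vertex of $W$. Since $N-1$ and $k-1$ are even and $\sigma$ is odd, (S1) holds.

\begin{claim*}
Every vertex of $W$ has degree at most $d$ in $X$.
\end{claim*}
\begin{subproof}
As $2\sigma+1\le d$, it suffices to show that these degrees are at most $2\sigma-1$ before the last two edges are added. In $X_0$, a vertex of $W$ that is not light has degree $2\sigma+\rho-s\le2\sigma-1$, and the degree of a light vertex is smaller by $N-1$. The clique adds $k-1$ to the degree of each vertex of $K$. If $\rho\ge k$, these vertices are light, and we are done because $k\le N$. If $\rho<k$, their degrees become at most $2\sigma+2k-2-s$, and we are done because $2k\le s$.
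\end{subproof}

Thus $m_0(v)=(d-\deg_X(v))/2$ is a non-negative integer for every $v\in W$. Summing the degrees gives
\[
2m_0(W)=Nd-\bigl((2N-1)\sigma+k(k-1)+2\bigr)=eN-k(k-1)+\sigma-2\le\sigma-2.
\]
Hence $m_0(W)\le\lfloor q/2\rfloor$, and we can choose an integer-valued function $m\ge m_0$ satisfying (S2).

\begin{claim*}
Conditions \textup{(S3)} and \textup{(S4)} hold.
\end{claim*}
\begin{subproof}
Every cut of $X$ has a side that avoids $y$, so for both conditions it suffices to consider a non-empty set $U\subseteq W$.
\begin{itemize}
\item If $U=\{v\}$, then $\deg_X(v)\ge(N-1)(s-1)+\sigma\ge q$. Also $\deg_X(v)+2m(v)\ge d$, since $m\ge m_0$.
\item If $U=W$, then $\deg_X(U)=\sigma+2\ge q$. Also $\deg_X(U)+2m(U)\ge q+2\lfloor q/2\rfloor\ge d$.
\item If $2\le|U|\le N-1$, then $\sigma_U$ and $\sigma-\sigma_U$ are both at least $s-1$. Their coefficients in~\eqref{eq:cut} are both at least $2$ and sum to $N+1$. Hence $\deg_X(U)\ge2\sigma+(N-3)(s-1)\ge d$.\qedhere
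\end{itemize}
\end{subproof}

It remains to prove (S5). Suppose that there are an assignment $f$ on $X$ and odd integers $z_v$ with $\sum_{v\in W}|\partial f(v)-az_v|<6$. Since $N$ is odd, at least $(N+1)/2$ of the integers $z_v$ have the same sign. Negating $f$ if necessary, we obtain a set $P\subseteq W$ of exactly $(N+1)/2$ vertices with $z_v\ge1$ for all $v\in P$.

By~\eqref{eq:cut}, $\deg_{X_0}(P)=\sigma(N+1)/2$. At most $k^2/4$ of the added clique edges leave $P$. Therefore
\[
a\,\frac{N+1}2-6<\partial f(P)\le\deg_X(P)\le\sigma\,\frac{N+1}2+\frac{k^2}4+2,
\]
which contradicts~\eqref{eq:margin}.
\end{proof}

\subsection{Step 3: Two seeds make a link}
Take two disjoint copies $(X_1,y_1,m_1)$ and $(X_2,y_2,m_2)$ of a seed, and let $W_i=V(X_i)\setminus\{y_i\}$. If $q$ is odd, increase $m_1$ by one at a single vertex; this preserves every condition except (S2). The numbers $j_i=m_i(W_i)$ now satisfy
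\[
j_1+j_2=q\qquad\text{and}\qquad|j_1-j_2|\le1.
\]
Add two new vertices $t_1$ and $t_2$. For $i\in\{1,2\}$, write $i'=3-i$ and add the following edges:
\begin{itemize}
\item for each $v\in W_i$, $m_i(v)$ edges $t_iv$ and $m_i(v)$ edges $vy_{i'}$;
\item three edges $t_iy_{i'}$;
\item $q-3-j_i$ edges $t_iy_i$.
\end{itemize}
Let $E_i$ consist of these edges and the edges of $X_i$, and call the resulting graph $Z$. The sets $E_1$ and $E_2$ partition $E(Z)$, and $t_1$ and $t_2$ both have degree $q$. The set $V(X_i)$ is joined to $t_i$ by $q-3$ edges, to $t_{i'}$ by three edges, and to $V(X_{i'})$ by $j_1+j_2$ edges. Hence
\begin{equation}\label{eq:half}
\deg_Z(V(X_i))=2q.
\end{equation}

\begin{lemma}\label{lemma:cuts}
The graph $Z$ satisfies \textup{(L1)} with $\lambda=d$, and it satisfies \textup{(L2)}.
\end{lemma}
\begin{proof}
Let $S\subseteq V(X_1)\cup V(X_2)$ be non-empty. Put $S_i=S\cap V(X_i)$ and $\mu_i=m_i(S\cap W_i)$. If $y_{i'}\in S$, then each of the $j_i$ paths $t_ivy_{i'}$ has exactly one edge leaving $S$. If $y_{i'}\notin S$, then these paths have $2\mu_i$ edges leaving $S$ in total. So the number of edges of $E_i$ leaving $S$ is $\deg_{X_i}(S_i)$ plus the appropriate entry of the following table.
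\[
\begin{array}{c|cc}
 & y_{i'}\notin S & y_{i'}\in S\\ \hline
y_i\notin S & 2\mu_i & j_i+3\\
y_i\in S & 2\mu_i+q-3-j_i & q
\end{array}
\]
If $S$ contains neither $y_1$ nor $y_2$, then $\deg_Z(S)\ge d$ by (S4), applied to a non-empty $S_i$. If it contains both, then $\deg_Z(S)\ge2q$. Now suppose that $y_i\in S$ and $y_{i'}\notin S$. Then
\[
\deg_Z(S)\ge\deg_{X_i}(S_i)+2\mu_i+q-j_i+j_{i'}.
\]
If $S_i=V(X_i)$, then $\mu_i=j_i$ and the right-hand side is $2q$. Otherwise it is at least $q+q-1=d$ by (S3). This proves (L1).

For (L2), let $S$ contain $t_i$ but not $t_{i'}$. If $S=\{t_i\}$, then $\deg_Z(S)=q$. Otherwise (L1) gives $\deg_Z(S)\ge\deg_Z(S\setminus\{t_i\})-q\ge q-1$.
\end{proof}

\begin{lemma}\label{lemma:flow}
The graph $Z$ satisfies \textup{(L3)}.
\end{lemma}
\begin{proof}
Let $f$ be an assignment on $Z$ that is $a$-balanced at all vertices other than $t_1$ and $t_2$, and put $T_i=\partial f(t_i)$. Let $F_i$ be the total value of the $j_i+3$ edges of $E_i$ at $y_{i'}$, directed towards $y_{i'}$. The total value of the edges leaving $V(X_i)\cup\{t_i\}$ is $F_i-F_{i'}$. By~\eqref{eq:half} and Observation~\ref{obs:sets}, $\partial f(V(X_i))\in2a\Z$. Hence
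\begin{equation}\label{eq:cong}
T_1\equiv F_1-F_2\equiv-T_2\pmod{2a}.
\end{equation}

\begin{claim*}
If $|T_i|>q-2$, then $|F_i|<j_i-1$.
\end{claim*}
\begin{subproof}
The statement is unchanged when $f$ is negated, so we may assume that $T_i>q-2$. Direct the edges at $t_i$ away from $t_i$, and direct the edges between $W_i$ and $y_{i'}$ towards $y_{i'}$. The \emph{slack} of such an edge is $1$ minus its value; it is non-negative.

The edges at $t_i$ have total slack $q-T_i<2$. So the three edges $t_iy_{i'}$ have total value greater than $1$, and $F_i>1-j_i$.

For the upper bound, let $f_i$ be the restriction of $f$ to $X_i$. For $v\in W_i$, let $\alpha_v$ be the total slack of the $m_i(v)$ edges $t_iv$, and let $\beta_v$ be the total slack of the $m_i(v)$ edges $vy_{i'}$. Then
\[
\partial f(v)=\partial f_i(v)+\alpha_v-\beta_v.
\]
By (S1), $v$ has odd degree in $Z$, so $\partial f(v)\in a(1+2\Z)$. The edges counted by $F_i$ have total slack $j_i+3-F_i$. Therefore (S5) gives
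\[
6\le\sum_{v\in W_i}(\alpha_v+\beta_v)<2+(j_i+3-F_i),
\]
that is, $F_i<j_i-1$.
\end{subproof}

By~\eqref{eq:cong}, the numbers $T_1$, $T_2$ and $F_1-F_2$ all have the same distance $D$ from $2a\Z$. If $D>q-2$, then the claim applies for both values of $i$. This gives $D\le|F_1-F_2|<j_1+j_2-2=q-2$, a contradiction. So $D\le q-2$.

Since $|T_i|\le q$ and $2a>2q-1$, every non-zero multiple of $2a$ is at distance more than $q-1$ from $T_i$. It follows that $|T_1|=|T_2|=D\le q-2$. Finally, $T_1+T_2$ is a multiple of $2a$ of absolute value less than $2a$, so it is zero.
\end{proof}

\subsection{Step 4: Finishing the proof}
To \emph{split off} two edges $zu$ and $zv$ means to replace them by an edge $uv$, or to delete them if $u=v$. A circular $r$-flow in the resulting graph gives one in the original graph. To make our examples regular, we use the following theorem.

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
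Let $z$ be a vertex of degree at least four in a $2$-edge-connected graph. Then two edges at $z$ can be split off without changing the maximum number of edge-disjoint paths between any two vertices other than $z$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $r$ in the statement satisfies $r/(r-2)=a$. By Lemmas~\ref{lemma:seed}, \ref{lemma:cuts} and~\ref{lemma:flow}, a $(q,a,d)$-link exists. Lemma~\ref{lemma:wheel} and Observation~\ref{obs:balanced} then give $d$-edge-connected graphs with no circular $r$-flow and with arbitrarily many vertices of odd degree.

Take such a graph and apply Theorem~\ref{thm:mader} to its vertices one at a time. At a vertex of odd degree, split off edges until the degree is $d$. At a vertex of even degree, split off edges until the degree is two, then split off the last pair and delete the vertex. After each vertex is processed, the graph is still $d$-edge-connected and still has no circular $r$-flow. The final graph is $d$-regular and contains all the original vertices of odd degree, so we obtain infinitely many examples.
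\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
We have $r=2+4/(2a-2)$ and $d<2a\le d+2$. Hence $d+1=2\lceil a-1/2\rceil$ and $r\ge2+4/d$. Theorem~\ref{thm:upper}, applied with $d+2$ in place of $d$, gives $\kappa(r)\le d+1$. On the other hand, the hypothesis $2a-d\ge20d^{-1/3}$ says that $r\le2+4/(d-2+20d^{-1/3})$. So the graphs of Theorem~\ref{thm:main} have no circular $r$-flow, and $\kappa(r)>d$.

If $r=2+j/p$, then $2a=2+4p/j$, so $2a-d\ge1/j$ and $d\ge4p/j$. Both hypotheses therefore hold when $p\ge\max(2000,d_0)\,j^4$.
\end{proof}

\section{Small edge-connectivity: Proving Theorem~\ref{thm:small}}\label{sec:small}
Here the link is a direct adaptation of the gadget of~\cite{hlwz} to the other parity. A bisection may now miss the required size by one edge instead of two, which is why the construction works from $t=3$ onwards.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
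Let $q=t+1$, an even integer with $q\ge4$. For $r=2+2/t$ we have $r/(r-2)=q$. By Lemma~\ref{lemma:wheel} and Observation~\ref{obs:balanced}, it suffices to construct a $(q,q,2q-2)$-link.

Obtain $X$ from $K_{2q-2}$ by doubling the edges of $(q-2)/2$ vertex-disjoint triangles. Exactly $(q+2)/2\le q-1$ vertices lie in none of these triangles. Let $A$ be a set of $q-1$ vertices containing all of them. Obtain $Z$ by adding terminals $t_1$ and $t_2$, each joined by one edge to every vertex of $A$. Every vertex of $X$ has degree $2q-1$ or $2q+1$ in $Z$.

Let $U\subseteq V(X)$ be non-empty. If $|U|=1$, then $\deg_Z(U)\ge2q-1$. If $2\le|U|\le2q-4$, then $\deg_Z(U)\ge2(2q-4)\ge2q-2$. If $|U|=2q-3$, then $U$ meets $A$, so $\deg_Z(U)\ge2q-1$. If $U=V(X)$, then $\deg_Z(U)=2q-2$. This proves (L1). The $q-1$ paths from $t_1$ to $t_2$ through $A$ give (L2).

For (L3), let $f$ be $q$-balanced at all vertices of $X$. By Observation~\ref{obs:sets}, $\partial f(V(X))$ is a multiple of $2q$ of absolute value at most $2q-2$. So it is zero, and $\partial f(t_1)=-\partial f(t_2)$. Every $v\in V(X)$ has odd degree less than $3q$, so $\partial f(v)=\pm q$. Hence the set $P$ of vertices of $X$ with $\partial f(v)=q$ has size $q-1$.

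At most two edges of each triangle leave $P$, so
\[
\deg_X(P)\le(q-1)^2+q-2=q(q-1)-1.
\]
Write $f(t_1,v)$ for the value of the edge $t_1v$ directed towards $v$. Then
\[
q(q-1)=\partial f(P)\le\deg_X(P)+\sum_{v\in A}\bigl(1-f(t_1,v)\bigr)\le q(q-1)-1+(q-1)-\partial f(t_1).
\]
Thus $\partial f(t_1)\le q-2$. Applying the same argument to $-f$ completes the proof of (L3).

For $q=4$, take $\ell=7$ in the proof of Lemma~\ref{lemma:wheel}. The resulting graph is $7$-regular and has $1+7+7\cdot6=50$ vertices.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that $g(d)$ tends to zero, and as a consequence we have determined $\kappa(r)$ for almost all $r$ close to $2$. Any argument for the $3$-flow or $5$-flow conjecture must therefore depend on the connectivity being small: it cannot improve the denominator in Theorem~\ref{thm:upper} by a positive constant for all $d$.

For large odd $d$, the values of $r$ that we leave undecided are those with $d<2r/(r-2)<d+20d^{-1/3}$. Our method cannot close this window. The seed is dense, so its order is bounded in terms of $d$, and the margin in~\eqref{eq:margin} disappears as $\delta\to0$. We expect that the window is genuinely exceptional.

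\begin{conjecture}\label{conj:gain}
For every odd $d\ge3$, we have $g(d)>0$.
\end{conjecture}

For $d=3$, this would lower the constant in Seymour's $6$-flow theorem~\cite{seymour} for $3$-edge-connected graphs. For $d=5$, it would bound the circular flow numbers of $5$-edge-connected graphs away from $10/3$, a first step from Theorem~\ref{thm:upper} towards the $3$-flow conjecture. It would also be interesting to know whether $d^{-1/3}$ is the true order of $g(d)$.

\end{document}
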